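\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corol}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\tens}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\la}{\mathbin{\triangleright}}
\newcommand{\ra}{\mathbin{\triangleleft}}
\newcommand{\cobicross}{\mathbin{\triangleright\!\!\!\blacktriangleleft}}
\newcommand{\eps}{\epsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}

\begin{document}

\begin{center}
{\Large FINITE GROUP FACTORISATIONS AND\\[4pt] ISOMORPHISMS OF QUANTUM DOUBLES}\\[12pt]
Claude. Autonomous unpublished manuscript
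\end{center}

\begin{quote}
\noindent{\bf ABSTRACT} Beggs, Gould and Majid showed that the quantum double
of the bicrossproduct $H$ of a group factorisation $X=GM$ is a twisting of
$D(X)$, and left open whether the two are isomorphic Hopf algebras. We decide
this for every factorisation and every field. More generally, we show that a
finite-dimensional Hopf algebra has the same double as a group $Y$ if and only
if it is $kY_1\tens k(Y_2)$ with $Y\cong Y_1\times Y_2$. This follows from an
exchange theorem for any two finite-dimensional Hopf algebras with isomorphic
doubles. Under a centrality condition on one of them, the doubles are isomorphic
exactly when the Hopf algebras differ by dualising a tensor factor. A
bicrossproduct of dimension $576$ shows that this is false without the
condition.
\end{quote}

\section{INTRODUCTION}

A factorisation $X=GM$ of a finite group determines a bicrossproduct Hopf
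algebra $H=kM\cobicross k(G)$ \cite{Tak,Maj}, and hence a quantum double $D(H)$
\cite{Dri}. Beggs, Gould and Majid \cite{BGM} proved that $D(H)$ is obtained
from the double $D(X)$ of the group by conjugating the coproduct with an
explicit cocycle $F$. They also proved that $F$ is not a coboundary when $G$ and
$M$ are non-trivial. As they pointed out, this excludes only inner automorphisms,
and $D(H)$ might still be isomorphic to $D(X)$.

The twisting theorem has since been extended by Schauenburg \cite{Sch} and
Natale \cite{Nat} to extensions with cocycles, for which $D(X)$ is replaced by a
quasi-Hopf algebra. These results concern the category of representations, which
does not distinguish $D(H)$ from $D(X)$. At the level of Hopf algebras, Agore,
Bontea and Militaru \cite{ABM} parametrised the maps between double cross
products. Keilberg showed that the doubles of two finite groups are isomorphic
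only if the groups are \cite{Kei1}, and classified the quasitriangular
structures on the double of a group \cite{Kei2}. Nikshych \cite{Nik} classified
the braidings on a non-degenerate braided fusion category in characteristic
zero. If the category has no non-trivial invertible objects, they all arise by
reversing the braiding on some of its prime factors.

In this paper we ask which Hopf algebras $K$ have $D(K)\cong D(H)$, where $H$ is
any finite-dimensional Hopf algebra over any field. Write $H^\vee=H^{*\op}$.
There is one evident construction: if $H=H_1\tens H_2$, we may take
$K=H_1\tens H_2^\vee$. We prove that there is no other, provided that a certain
commutative and cocommutative Hopf subalgebra $T(H)$ is central in $H$. Over
$\C$ the condition says that no automorphism of $H$ except the identity is both
inner and coinner. It holds for all group algebras, and this leads to a complete
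answer to the question of \cite{BGM}. The condition cannot be dropped. What
remains true for every $H$ is that $K$ is obtained by exchanging a factor of $H$
for a factor of $H^\vee$, up to twisting by cocycles of abelian type. This last
statement is a necessary condition, and we do not claim a converse to it.

The paper is arranged as follows. Section~2 compares two quasitriangular
structures on a factorisable Hopf algebra. It is modelled on Nikshych's result,
but does not use semisimplicity. Section~3 applies this to a Hopf algebra which
is a double in two ways. In Section~4 we deduce the main results,
Theorems~\ref{exchange} and~\ref{main}. Here we adapt to twisted homomorphisms
the use of Fitting's lemma by Keilberg and Schauenburg \cite{Kei1,KS}. Section~5
determines when the double of a bicrossproduct is the double of a group
(Theorem~\ref{bicross}). For instance, this never happens for a proper
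factorisation of a simple group, whereas over $\C$ the example $\Z_6\Z_6$ of
\cite{BGM} does have $D(H)\cong D(X)$. Section~6 gives the counterexample.

\subsection*{Preliminaries}

The field $k$ is arbitrary and all Hopf algebras are finite-dimensional. Thus
antipodes are bijective, subbialgebras are Hopf subalgebras, and biideals are
Hopf ideals. We write $\Delta x=\sum x_{(1)}\tens x_{(2)}$, $L^+=\ker\eps$,
$\ad(x)y=\sum x_{(1)}ySx_{(2)}$, and $*$ for convolution. A coalgebra map
$\phi$ with $\phi(1)=1$ has \emph{left coinvariants}
$\{x:\sum\phi(x_{(1)})\tens x_{(2)}=1\tens x\}$, and similarly right
coinvariants. It is \emph{cocentral} if
$\sum\phi(x_{(1)})\tens x_{(2)}=\sum\phi(x_{(2)})\tens x_{(1)}$. We use the
following known results.

\begin{itemize}
\item[(A)] If $T\subset L$ is a Hopf subalgebra, then $L/T^+L$ has dimension
$\dim L/\dim T$, and $T$ is the space of left, and of right, coinvariants of
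$L\to L/T^+L$. Dually, the left or right coinvariants of a Hopf algebra map
$\phi$ on $L$ have dimension $\dim L/\dim\phi(L)$. These are standard
consequences of the freeness of $L$ over $T$ \cite{NZ}.
\item[(B)] If a Hopf algebra map $\phi$ on $L$ maps a Hopf subalgebra $L_1$
bijectively onto $\phi(L)$, and $L_2$ is its space of left coinvariants, then
the product $L_1\tens L_2\to L$ is bijective \cite{Rad1}.
\item[(C)] Every Hopf algebra is a tensor product of tensor-indecomposable Hopf
algebras, which are unique up to order and isomorphism \cite{KS}.
\end{itemize}

For a convolution-invertible 2-cocycle $\sigma:L\tens L\to k$, let $L_\sigma$ be
the Hopf algebra with the same coalgebra and the product
$\sum\sigma(x_{(1)},y_{(1)})\,x_{(2)}y_{(2)}\,\sigma^{-1}(x_{(3)},y_{(3)})$. On
the tensor product of two subcoalgebras, the old and new products differ by a
linear automorphism of that tensor product. In particular $L$ and $L_\sigma$
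have the same Hopf subalgebras. We call $L_\sigma$ an \emph{abelian twist} of
$L$ if $\sigma$ factors through a commutative and cocommutative quotient Hopf
algebra. A \emph{twisted homomorphism} $\phi:L\to L'$ with cocycle $\sigma$ is a
Hopf algebra map $L_\sigma\to L'$; this is dual to the notion in \cite{Dav}. It
takes Hopf subalgebras to Hopf subalgebras. Its composite with a second one,
with cocycle $\sigma'$, has cocycle $(\sigma'\circ(\phi\tens\phi))*\sigma$. If
$\phi$ is cocentral, then $\sigma$ cancels against $\sigma^{-1}$ and $\phi$ is
an ordinary Hopf algebra map on $L$.

The \emph{first legs} of an element of $D\tens D$ are its images under the maps
$\id\tens f$ with $f\in D^*$, and \emph{second legs} are defined similarly. A
quasitriangular structure $R$ on $D$ satisfies
\[ (\Delta\tens\id)R=R_{13}R_{23},\qquad (\id\tens\Delta)R=R_{13}R_{12},\qquad
\Delta^{\op}=R\,\Delta(\ )R^{-1}.\]
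Then $R^\dagger=R_{21}^{-1}=(\id\tens S)R_{21}$ is another. We call $R$
\emph{factorisable} if the second legs of $R_{21}R$ span $D$. By \cite{Rad2},
the first and second legs of $R$ form Hopf subalgebras $A$ and $B$, with
$AB=BA$. If $R=\sum a_i\tens b_i$ in bases of these, the pairing
$\tau(a_i,b_j)=\delta_{ij}$ identifies $A$ with $B^\vee$, and
\begin{equation}\label{cross}
ba=\sum\tau^{-1}(a_{(1)},b_{(1)})\,a_{(2)}b_{(2)}\,\tau(a_{(3)},b_{(3)}),
\qquad \tau^{-1}(a,b)=\tau(Sa,b)=\tau(a,S^{-1}b).
\end{equation}
We call $R$ a \emph{polarisation} if the product $m:A\tens B\to D$ is bijective.
This says exactly that $(D,R)$ is the quantum double $D(B)=B^{*\op}\bowtie B$. A
polarisation is factorisable, since $R_{21}R=\sum b_ja_i\tens a_jb_i$. Also
$R^\dagger$ is a polarisation with $A$ and $B$ interchanged, so
$D(B^\vee)\cong D(B)$.

A polarisation gives coalgebra maps $\alpha(ab)=a\eps(b)$ and
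$\beta(ab)=\eps(a)b$ on $D$, with $\alpha*\beta=\id$. By (\ref{cross}),
\begin{equation}\label{proj}
\alpha(xy)=\sum\alpha(x_{(1)})\big(\beta(x_{(2)})\la\alpha(y)\big),\qquad
\beta(xy)=\sum\big(\beta(x)\ra\alpha(y_{(1)})\big)\beta(y_{(2)}),
\end{equation}
where
\[ b\la a=\sum\tau^{-1}(a_{(1)},b_{(1)})\,a_{(2)}\,\tau(a_{(3)},b_{(2)}),\qquad
b\ra a=\sum\tau^{-1}(a_{(1)},b_{(1)})\,b_{(2)}\,\tau(a_{(2)},b_{(3)}).\]
By \cite{DT}, $\kappa(x,y)=\tau(\alpha y,\beta x)$ is a 2-cocycle on $D$, and
$D_\kappa$ is the tensor product Hopf algebra $A\tens B$. So $\alpha,\beta$ are
twisted homomorphisms with cocycle $\kappa$, and $m$ is one with cocycle
$\kappa^{-1}$.

\section{Comparison of two braidings}

Let $R,R'$ be quasitriangular structures on $D$. Let $Z$ be the largest central
Hopf subalgebra of $D$. It is cocommutative, because $R$ commutes with
$\Delta(Z)$. We show that if $R$ is factorisable then $D$ falls, modulo $Z$, into
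a part where $R'=R$ and a part where $R'=R^\dagger$.

\begin{lemma}\label{mixed}
The space $W$ of second legs of $Q=R'_{21}R$ is stable under the adjoint action.
Under this action it is annihilated by all first and second legs of $R-R'$.
\end{lemma}

\begin{proof}
The element $Q$ commutes with $\Delta(D)$. Hence
$(\id\tens\ad(x))Q=\sum(Sx_{(1)}\tens1)Q(x_{(2)}\tens1)$, and $W$ is stable. It
also follows that $Q_{12}$ commutes with $R_{13}R_{23}$ and with
$R'_{32}R'_{31}$.

Each of $R,R'$ intertwines $\Delta$ and $\Delta^{\op}$. Applying this to the
coproducts of the legs of the other gives
\begin{align*}
R_{12}R_{13}R'_{23}&=R'_{23}R_{13}R_{12}, &
R'_{21}R'_{23}R_{13}&=R_{13}R'_{23}R'_{21},\\
R_{12}R_{32}R'_{31}&=R'_{31}R_{32}R_{12}, &
R'_{21}R'_{31}R_{32}&=R_{32}R'_{31}R'_{21}.
\end{align*}
By the first line $Q_{12}$ commutes with $R_{13}R'_{23}$, and by the second it
commutes with $R_{32}R'_{31}$. So it commutes with $R_{23}^{-1}R'_{23}$ and with
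$R'_{32}R_{32}^{-1}$. For $w\in W$ this means that
\[ R(w\tens1)R^{-1}=R'(w\tens1)R'^{-1},\qquad
R^\dagger(w\tens1)(R^\dagger)^{-1}=R'^\dagger(w\tens1)(R'^\dagger)^{-1}.\]
Any quasitriangular structure $\sum a_i\tens b_i$ conjugates $w\tens1$ to
$\sum\ad(a_i)w\tens b_i$. Hence $w$ is annihilated by the first legs of $R-R'$
and of $R^\dagger-R'^\dagger=(\id\tens S)(R-R')_{21}$. The latter are the second
legs of $R-R'$.
\end{proof}

Let $I_+$ be the ideal generated by $Z^+$ and all legs of $R-R'$. Let $I_-$ be
the ideal generated by $Z^+$ and all legs of $R-R'^\dagger$. They are Hopf
ideals, by the identity
$(\Delta\tens\id)(R-R')=(R-R')_{13}R_{23}+R'_{13}(R-R')_{23}$ and its analogues.
Thus $I_+$ also contains the legs of $R^\dagger-R'^\dagger$, and $I_-$ those of
$R^\dagger-R'$. Write $\pi_\pm:D\to D/I_\pm$ for the quotient maps, and put
\[ \rho=(\pi_-\tens\pi_+)\Delta .\]

\begin{propos}\label{kernel}
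If $R$ is factorisable, then $\ker\rho\subset Z^+D$.
\end{propos}

\begin{proof}
Put $I=\ker\rho$. Its annihilator in $D^*$ is the product $I_-^\perp I_+^\perp$
of two Hopf subalgebras. This equals $I_+^\perp I_-^\perp$, since $\Delta$ and
$\Delta^{\op}$ are conjugate. So $I$ is a Hopf ideal.

Let $W_+$ and $W_-$ be the spaces of second legs of $R'_{21}R$ and
$R_{21}R'^\dagger$. By Lemma~\ref{mixed}, applied to the pairs $(R,R')$ and
$(R'^\dagger,R)$, the ideal $I_\pm$ annihilates $W_\pm$ under the adjoint
action. Now
\[ R_{21}R=(R_{21}R'^\dagger)(R'_{21}R),\]
so factorisability gives $D=W_-W_+$. Therefore $\ad(I)=0$.

Let $C$ be the space of left coinvariants of $\varpi:D\to D/I$. For $x\in C$ and
$y\in D$ we have $xy=\sum(\ad(x_{(1)})y)\,x_{(2)}=yx$, so $C$ is central. Hence
\[ \sum\varpi(x_{(2)})\tens x_{(1)}=(\varpi\tens\id)(R\,\Delta(x)R^{-1})=1\tens x,\]
and $x$ is also right coinvariant. By (A) the two spaces of coinvariants
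coincide. So $C$ is a subcoalgebra as well as a subalgebra, and $C\subset Z$.
Finally $C^+D\subset I$, and both have codimension $\dim D/\dim C$ by (A). Thus
$I=C^+D\subset Z^+D$.
\end{proof}

\section{Two presentations of a quantum double}

Now let $R$ be a polarisation of $D$. Put $T_A=\alpha(Z)$ and $T_B=\beta(Z)$.
For $z\in Z$ we have $zab=azb$, so
\begin{equation}\label{zlin}
\alpha(zx)=\alpha(x)\alpha(z),\qquad \beta(zx)=\beta(z)\beta(x),\qquad x\in D.
\end{equation}
Hence $T_A$ and $T_B$ are commutative and cocommutative Hopf subalgebras. From
$\alpha*\beta=\id$ we get $AT_B=AZ$. Let $\bar A$ be the quotient of $A$ by the
annihilator of $T_B$ under $\tau$, and write $a\mapsto\bar a$ for the quotient
map. Likewise let $\bar B$ be the quotient of $B$ dual to $T_A$. These Hopf
algebras are also commutative and cocommutative.

\begin{lemma}\label{torus}
\begin{itemize}
\item[(i)] A cocommutative Hopf subalgebra of $B$ which is central in $B$ lies
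in $Z$, and hence in $T_B$.
\item[(ii)] For $x\in AT_B$ and $y\in D$ we have $\beta(xy)=\beta(x)\beta(y)$
and $\overline{\alpha(xy)}=\overline{\alpha(x)}\;\overline{\alpha(y)}$.
\item[(iii)] We have $\beta(A+Z^+D)\subset k+T_B^+B$. Any left or right coideal
of $B$ contained in $k+T_B^+B$ lies in $T_B$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $t$ is central in $B$, then
$\sum a_{(1)}\tau(a_{(2)},t)=\sum\tau(a_{(1)},t)a_{(2)}$. On a cocommutative
central Hopf subalgebra we can therefore cancel $\tau$ against $\tau^{-1}$ in
(\ref{cross}), obtaining $ta=at$.

(ii) Let $t\in T_B$. Then $t\ra a=\eps(a)t$, as $T_B$ is cocommutative. Also
$\overline{t\la a}=\eps(t)\bar a$, as $\tau(\ ,t)$ factors through the
cocommutative $\bar A$. Now use (\ref{proj}).

(iii) The first claim follows from (\ref{zlin}). On a coideal as in the second
claim, the map $B\to B/T_B^+B$ is given by the counit. So the coideal consists
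of left or right coinvariants, and (A) applies.
\end{proof}

For the rest of this section let $R'$ be a second polarisation, with its data
$A',B',\tau',\alpha',\beta',\kappa'$ and so on. Each of $A,B,A',B'$ now has a
distinguished quotient. For a Hopf subalgebra $L$ of one of them, let $\bar L$
be its image in that quotient. For tensor products, take the tensor product of
the quotients. We call a twisted homomorphism $L\to L'$ \emph{toral} if it
descends to a map $\bar L\to\bar L'$ and its cocycle factors through
$\bar L\tens\bar L$. Restrictions, tensor products and composites of toral maps
are toral.

The situation has two symmetries. The first interchanges primed and unprimed
data. The second replaces $(D,R,R')$ by
$(D^{\op,\mathrm{cop}},R^\dagger,R'^\dagger)$. It makes the interchanges
\[ A\leftrightarrow B,\qquad \alpha\leftrightarrow\beta,\qquad
A'\leftrightarrow B',\qquad \alpha'\leftrightarrow\beta',\]
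and preserves the distinguished quotients and the class of toral maps. We state
results for $A$ and use the symmetries for $B,A',B'$.

\begin{propos}\label{toral}
The subspaces $\alpha'(A)$ and $\beta'(A)$ lie in $AT_B$. The maps
$\alpha':A\to A'$ and $\beta':A\to B'$ are toral, with cocycle
$\kappa'|_{A\tens A}$.
\end{propos}

\begin{proof}
Write $R'=\sum a'_i\tens b'_i$, so that $R'^\dagger=\sum b'_j\tens Sa'_j$. The
definition of $I_\pm$ gives
\begin{align}
(\id\tens\rho)R&=(\id\tens\pi_-\tens\pi_+)(R'_{13}R'^\dagger_{12})
=\sum a'_ib'_j\tens\pi_-(Sa'_j)\tens\pi_+(b'_i),\label{rhoR}\\
(\id\tens\rho)R^\dagger&=(\id\tens\pi_-\tens\pi_+)(R'^\dagger_{13}R'_{12})
=\sum b'_ja'_i\tens\pi_-(b'_i)\tens\pi_+(Sa'_j).\nonumber
\end{align}
The elements $b'_ja'_i$ form a basis of $D$, and the second legs of $R^\dagger$
span $A$. So the second formula shows that
\[ \rho(A)=\pi_-(B')\tens\pi_+(A').\]
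In particular $\pi_-(A)=\pi_-(B')$ and $\pi_+(A)=\pi_+(A')$.

Consider the Hopf subalgebras $U=\alpha'(AZ)\subset A'$ and
$V=\beta'(AZ)\subset B'$. Since $\alpha'=\id*S\beta'$ and $\beta'=S\alpha'*\id$,
we have $U\subset AZB'$ and $V\subset A'AZ$. Thus
\begin{equation}\label{UV}
\pi_-(U)\subset\pi_-(B'),\qquad \pi_+(V)\subset\pi_+(A').
\end{equation}
It follows that $\rho(U)$ and $\rho(V)$ lie in $\rho(A)$. By
Proposition~\ref{kernel}, $U$ and $V$ lie in $A+Z^+D$. By
Lemma~\ref{torus}(iii), the subcoalgebras $\beta(U)$ and $\beta(V)$ lie in
$T_B$. So $U,V\subset AT_B$, which proves the first claim.

For $u\in U$ and $v\in V$ define $g(u),f(v)\in B$ by
\[ \tau(y,g(u))=\tau'(u,\beta'y),\qquad \tau(y,f(v))=\tau'(\alpha'y,v),
\qquad y\in A.\]
These elements are obtained by applying the functionals on the right to the
first tensor factor of $R$. Hence (\ref{rhoR}) gives
\[ \rho(g(u))=\pi_-(Su)\tens1,\qquad \rho(f(v))=1\tens\pi_+(v).\]
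Both lie in $\rho(A)$ by (\ref{UV}). As before, $g(U)$ and $f(V)$ lie in
$A+Z^+D$. Since $\beta$ is the identity on $B$, they lie in $k+T_B^+B$.

We claim that they are one-sided coideals of $B$. For the actions belonging to
$R'$, and for $a\in A'$, $b\in B'$, we have
\[ \tau'(b\la a,v)=\sum\tau'\big(a,(S^{-1}b_{(1)})\,v\,b_{(2)}\big),\qquad
\tau'(u,b\ra a)=\sum\tau'\big(a_{(2)}\,u\,Sa_{(1)},b\big).\]
Fix $x\in A$. As $\beta'(A)\subset V$, formula (\ref{proj}) shows that
$y\mapsto\tau'(\alpha'(xy),v)$ has the form $\tau'(\alpha'y,\tilde v)$ with
$\tilde v\in V$. As $\alpha'(A)\subset U$, it also shows that
$y\mapsto\tau'(u,\beta'(yx))$ has the form $\tau'(\tilde u,\beta'y)$ with
$\tilde u\in U$. A space of functionals on $A$ which is stable under all
translations on one side is a one-sided coideal of the dual. This proves the
claim, and Lemma~\ref{torus}(iii) gives $g(U),f(V)\subset T_B$.

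Thus the functionals $\tau'(u,\beta'(\ ))$ and $\tau'(\alpha'(\ ),v)$ on $A$
factor through $\bar A$. Taking $u\in\alpha'(A)$ and $v\in\beta'(A)$ shows that
$\kappa'(x,y)=\tau'(\alpha'y,\beta'x)$ factors through $\bar A\tens\bar A$.
Taking $u\in T_{A'}$ and $v\in T_{B'}$ shows that $\beta'$ and $\alpha'$ descend
to the distinguished quotients.
\end{proof}

\begin{lemma}\label{gamma}
The map $\gamma=\beta\alpha'|_A:A\to T_B$ is a Hopf algebra map which factors
through $\bar A$. Moreover, on $A$ we have
\[ \beta\beta'=S\gamma,\qquad \beta'\alpha\alpha'=\beta'\beta\beta'.\]
\end{lemma}

\begin{proof}
The map $x\mapsto\sum\alpha\alpha'(x_{(1)})\tens\gamma(x_{(2)})\tens\beta'(x_{(3)})$
embeds $A$ in the tensor product coalgebra $A\tens T_B\tens B'$, since the
product of the three factors is $x$. The projection onto the cocommutative
factor $T_B$ is cocentral. So $\gamma$ is cocentral, and is therefore a Hopf
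algebra map. As its image is commutative, the image of its transpose is a
cocommutative central Hopf subalgebra of $B$. This lies in $T_B$ by
Lemma~\ref{torus}(i), so $\gamma$ factors through $\bar A$.

Apply $\beta$ to $x=\sum\alpha'(x_{(1)})\beta'(x_{(2)})$, with $x\in A$. By
Lemma~\ref{torus}(ii) we get $\eps(x)1=\sum\gamma(x_{(1)})\beta\beta'(x_{(2)})$,
so $\beta\beta'=S\gamma$ on $A$. By symmetry, $\beta'\beta=S\beta'\alpha$ on
$A'$, with values in $T_{B'}$. Now $\beta'$ is a Hopf algebra map on the
cocommutative $T_B$, and $S^2=\id$ on $T_{B'}$. Hence, on $A$,
\[ \beta'\beta\beta'=\beta'S\beta\alpha'=S\beta'\beta\alpha'
=S^2\beta'\alpha\alpha'=\beta'\alpha\alpha'.\qedhere\]
\end{proof}

\begin{propos}\label{mu}
The map $\mu:A\tens A\to A$ given by
$\mu(x\tens y)=\alpha\big(\alpha'(x)\beta'(y)\big)$ is toral.
\end{propos}

\begin{proof}
The map $\nu(x\tens y)=\alpha'(x)\beta'(y)$ is the composite of the toral map
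$\alpha'\tens\beta'$ with the product $A'\tens B'\to D$. The product contributes
the factor
\[ (x\tens y,\tilde x\tens\tilde y)\mapsto
\eps(x)\,\kappa'^{-1}(y,\tilde x)\,\eps(\tilde y)\]
to the cocycle. This factors through the distinguished quotients by
Proposition~\ref{toral}. Composing $\nu$ with $\alpha$ contributes the further
factor $(\xi,\tilde\xi)\mapsto\tau(\mu(\tilde\xi),\beta\nu(\xi))$. By
Lemmas~\ref{torus}(ii) and~\ref{gamma},
\[ \beta\nu(x\tens y)=\gamma(x)\,S\gamma(y)\in T_B,\qquad
\overline{\mu(x\tens y)}=\overline{\alpha\alpha'(x)}\;\overline{\alpha\beta'(y)}.\]
Both expressions depend only on $\bar x\tens\bar y$. For the first this is
Lemma~\ref{gamma}. For the second it holds because $\alpha\alpha'$ and
$\alpha\beta'$ are composites of toral maps. So the last factor also passes to
the distinguished quotients, and $\mu$ descends to them.
\end{proof}

\section{Hopf algebras with the same double}

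An isomorphism $D(H)\cong D(K)$ gives two polarisations of one Hopf algebra,
with $B=H$, $A=H^\vee$, $B'=K$ and $A'=K^\vee$. We apply Fitting's argument to
the projections between these four Hopf subalgebras. First we need kernels.

\begin{lemma}\label{ker}
Let $\phi:L\to L'$ be a composite of restrictions of the maps
$\alpha,\beta,\alpha',\beta'$ to Hopf subalgebras. Then its left and right
coinvariants coincide and form a Hopf subalgebra $\Ker\phi$. This is the largest
subcoalgebra on which $\phi=\eps(\ )1$. If $\Ker\phi=k$ then $\phi$ is
injective.
\end{lemma}

\begin{proof}
There are a coalgebra $C$ and an injective coalgebra map $\theta:L\to L'\tens C$
with $(\id\tens\eps)\theta=\phi$. Indeed, for $\alpha$ we can take
$(\alpha\tens\beta)\Delta$, the other three maps are similar, and the property
passes to composites. The left and the right coinvariants are then both
$\theta^{-1}(1\tens C)$, so they form a subcoalgebra. They form a subalgebra of
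the twist of $L$ on which $\phi$ is a Hopf algebra map, and so a Hopf subalgebra
of $L$. The maximality is clear, and the last claim follows from (A).
\end{proof}

\begin{theorem}\label{exchange}
Let $H,K$ be finite-dimensional Hopf algebras over any field, with
$D(H)\cong D(K)$. Then there are Hopf subalgebras $B_1,B_2\subset H$ and
$A_1,A_2\subset H^\vee$, with $\dim A_i=\dim B_i$, such that
\[ H,\qquad H^\vee,\qquad K,\qquad K^\vee\]
are isomorphic to abelian twists of
\[ B_1\tens B_2,\qquad A_1\tens A_2,\qquad B_1\tens A_2,\qquad A_1\tens B_2\]
respectively. All four cocycles factor through the distinguished quotients
induced by $\bar A$ and $\bar B$.
\end{theorem}

\begin{proof}
Consider the four twisted endomorphisms
\[ \phi_A=\alpha\alpha'|_A,\qquad \phi_B=\beta\beta'|_B,\qquad
\phi_{A'}=\alpha'\alpha|_{A'},\qquad \phi_{B'}=\beta'\beta|_{B'}.\]
Choose $n\ge1$ so that the images of their powers are constant from the $n$-th
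power on. Put $A_1=\phi_A^n(A)$ and $A_2=\Ker\phi_A^n$. Define $B_i,A'_i,B'_i$
in the same way.

The map $\phi_A^n$ is bijective on $A_1$. Apply (B) to the twist of $A$ on which
it is a Hopf algebra map. The twisted product $A_1\tens A_2\to A$ is bijective,
and hence so is the original product.

Clearly $\alpha'\phi_A=\phi_{A'}\alpha'$ on $A$, and
$\alpha\phi_{A'}=\phi_A\alpha$ on $A'$. So we have maps $\alpha':A_1\to A'_1$
and $\alpha:A'_1\to A_1$. They are bijective because both composites are.

By Lemma~\ref{gamma}, $\beta'\phi_A=\phi_{B'}\beta'$ on $A$. Therefore
$\beta'(A_2)\subset B'_2$. If $x\in\Ker(\beta'|_{A_2})$ then
$x=\sum\alpha'(x_{(1)})\beta'(x_{(2)})=\alpha'(x)$, so $\phi_A(x)=x$. This gives
$x=\phi_A^n(x)=\eps(x)1$. Thus $\beta':A_2\to B'_2$ is injective. Applying both
symmetries, $\alpha:B'_2\to A_2$ is injective too, so both maps are bijective.

We now restrict $\mu$ to $A_1\tens A_2$. It is the bijection
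$\alpha'\tens\beta':A_1\tens A_2\to A'_1\tens B'_2$, followed by
$a\tens b\mapsto\alpha(ab)$. Since $\alpha$ is multiplicative on $D_\kappa$, the
second map differs from $a\tens b\mapsto\alpha(a)\alpha(b)$ by a linear
automorphism of $A'_1\tens B'_2$. So it is a bijection onto $A$. By
Proposition~\ref{mu} and the symmetries, we obtain toral bijections
\[ A_1\tens A_2\to A,\qquad B_1\tens B_2\to B,\qquad
A'_1\tens A'_2\to A',\qquad B'_1\tens B'_2\to B'.\]
By Proposition~\ref{toral} and the symmetries, we also have toral bijections
\[ \alpha'\tens\alpha':A_1\tens B_2\to A'_1\tens A'_2,\qquad
\beta'\tens\beta':B_1\tens A_2\to B'_1\tens B'_2.\]
Composing gives the four isomorphisms. Finally $A,B,A',B'$ have equal
dimensions, which forces $\dim A_i=\dim B_i$.
\end{proof}

In particular, if $H$ is not an abelian twist of a non-trivial tensor product,
then $K$ is an abelian twist of $H$ or of $H^\vee$.

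We now give a condition under which the twists disappear. For a Hopf algebra
$H$, let $T(H)\subset H$ be the Hopf subalgebra $T_B$ for the standard
polarisation of $D(H)$. Thus $T(H)$ is the image under $\eps\tens\id$ of the
largest central Hopf subalgebra of $D(H)$.

\begin{theorem}\label{main}
Let $H,K$ be finite-dimensional Hopf algebras over any field, and suppose that
$T(H)$ is central in $H$. Then the following are equivalent.
\begin{itemize}
\item[(i)] $D(H)\cong D(K)$ as Hopf algebras.
\item[(ii)] $H\tens H^\vee\cong K\tens K^\vee$ as Hopf algebras.
\item[(iii)] There are Hopf algebras $H_1,H_2$ with $H\cong H_1\tens H_2$ and
$K\cong H_1\tens H_2^\vee$.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (i). By Lemma~\ref{torus}(i), $T_B\subset Z$. Since $\alpha=\id*S\beta$,
we also have $T_A\subset Z$. Dually, the maps $A\to\bar A$ and $B\to\bar B$ are
cocentral. A cocycle which factors through a cocentral quotient leaves the
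product unchanged. So by Theorem~\ref{exchange} both $H\tens H^\vee$ and
$K\tens K^\vee$ are isomorphic to $A_1\tens A_2\tens B_1\tens B_2$. This is (ii).

Assume (ii). By (C) we can write $H\cong H_1\tens H_2$ and $K\cong H_1\tens K_2$,
where $H_2$ and $K_2$ have no common indecomposable factor. Let $h(L)$ and
$l(L)$ be the multiplicities in $H_2$ and $K_2$ of an indecomposable $L$. The
operation $\vee$ respects tensor products and is an involution on isomorphism
classes. So (ii) and (C) give
\[ l(L)-h(L)=h(L^\vee)-l(L^\vee).\]
On each side at most one of the two terms is non-zero. Hence $l(L)=h(L^\vee)$
for all $L$, and $K_2\cong H_2^\vee$. This is (iii).

Finally, (iii) implies (i), because the double of a tensor product is the tensor
product of the doubles and $D(H_2^\vee)\cong D(H_2)$.
\end{proof}

\begin{corol}\label{group}
Let $Y$ be a finite group and $K$ a finite-dimensional Hopf algebra. Then
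$D(K)\cong D(Y)$ if and only if $K\cong kY_1\tens k(Y_2)$ for some decomposition
$Y=Y_1\times Y_2$.
\end{corol}

\begin{proof}
If $B$ is cocommutative, then $b\ra a=\eps(a)b$. So $\beta$ is a surjective
algebra map by (\ref{proj}), and $T(B)=\beta(Z)$ is central. Theorem~\ref{main}
therefore applies to $kY$. Its Hopf subalgebras are the group algebras of
subgroups, so its tensor decompositions come from direct decompositions of $Y$.
\end{proof}

If $K$ is itself a group algebra, then $Y_2$ must be abelian with
$k(Y_2)\cong kY_2$. So $D(Y)$ determines $Y$ over any field, and we recover
Keilberg's result \cite{Kei1}.

\begin{remark}
Let $k$ be algebraically closed of characteristic zero. Then $Z$ is spanned by
grouplike elements $\chi g$, where $\chi$ is a character of $H$ and $g\in H$ is
grouplike. By (\ref{cross}), $\chi g$ is central exactly when
\[ ghg^{-1}=\sum\chi^{-1}(h_{(1)})\,h_{(2)}\,\chi(h_{(3)}),\qquad h\in H.\]
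So $T(H)$ is central exactly when the identity is the only automorphism of $H$
which is both inner (by a grouplike) and coinner (by a character).
\end{remark}

\section{$D(H)$ as the double of a group}

We return to a factorisation $X=GM$, in the conventions of \cite{BGM}. In this
section $\la,\ra$ denote the actions defined by $su=(s\la u)(s\ra u)$ for
$s\in M$, $u\in G$. The Hopf algebra $H=kM\cobicross k(G)$ has basis
$s\delta_u$, with
\begin{equation}\label{bic}
(s\delta_u)(t\delta_v)=\delta_{u,t\la v}\,st\delta_v,\qquad
\Delta(s\delta_u)=\sum_{xy=u}s\delta_x\tens(s\ra x)\delta_y .
\end{equation}
We identify $s$ with $\sum_us\delta_u$. The map $p(s\delta_u)=\delta_{u,e}s$ is
a Hopf algebra map $H\to kM$. The dual $H^*$ is isomorphic to the bicrossproduct
of the reversed factorisation $X=MG$. Explicitly, the map sending $u\delta_s$ to
the basis vector dual to $s^{-1}\delta_{u^{-1}}$ reverses both product and
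coproduct, and we compose it with the antipode.

We say that the factorisation \emph{decouples} over $k$ if
\[ G=G_1\times G_2,\qquad M=M_1\times M_2,\qquad X=(G_1M_1)\times(G_2M_2),\]
where $G_1$ and $M_2$ are abelian normal subgroups of $X$, and $k$ contains a
primitive root of unity of order the exponent of $G_1\times M_2$. In this case
we put
\[ X^\sharp=(\widehat{G}_1\rtimes M_1)\times(\widehat{M}_2\rtimes G_2),\]
where the hat denotes the character group, with the contragredient action.

\begin{lemma}\label{split}
Suppose that $H\cong kY_1\tens k(Y_2)$ for finite groups $Y_1,Y_2$. Then
$M=M_1\times M_2$, where $s\ra u=s$ for all $s\in M_1$ and $u\in G$, and $M_2$
is an abelian normal subgroup of $X$ with $|M_2|$ characters over $k$.
\end{lemma}

\begin{proof}
We regard $kY_1$ and $k(Y_2)$ as Hopf subalgebras of $H$, the second being
central. The projection $q:H\to kY_1$ is a cocentral Hopf algebra map. For
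$s\in M$, cocentrality reads
\[ \sum_xq(s\delta_x)\tens(s\ra x)=\sum_xq(s\ra x)\tens s\delta_x .\]
On the left, the coefficient of $s\delta_y$ in the second factor is independent
of $y$. On the right it is $q(s\ra y)$. Hence $q(s\ra y)=q(s)$, and so
$\Delta q(s)=\sum_xq(s\delta_x)\tens q(s\ra x)=q(s)\tens q(s)$. Thus
$\eta(s)=pq(s)$ is an endomorphism of the group $M$, constant on $\ra$-orbits.

Let $g\in H$ be grouplike and put $t=p(g)$. Applying $p\tens\id$ to $\Delta g$
shows that $g=\sum_u c_u\,t\delta_u$ for some scalars $c_u$. They are all
non-zero, since $g$ is invertible. Applying $\id\tens p$ then gives $t\ra u=t$
for all $u$. In particular $\eta(M)$ is fixed by $\ra$.

The image $p(k(Y_2))$ is a central Hopf subalgebra $kN$ of $kM$. As a quotient
of $k(Y_2)$, it is a product of copies of $k$. The composite $H\to kM\to k[M/N]$
factors through $q$, so $\eta(s)\in sN$ for all $s$. For large $n$, put
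$M_1=\eta^n(M)$ and $M_2=\ker\eta^n$. Then $M_2\subset N$ is central in $M$ and
has $|M_2|$ characters. Fitting's lemma gives $M=M_1\times M_2$. Also $M_2$ is
stable under $\ra$.

It remains to show that $s\la u=u$ for $s\in N$ and $u\in G$. For then
$u^{-1}su=s\ra u$, and $M_2$ is normal in $X$. Choose
$z=\sum c_{t,v}\,t\delta_v$ in $k(Y_2)$ with $p(z)=s$, so that $c_{s,e}=1$.
Apply the functional $t\delta_y\mapsto\delta_{y,u^{-1}}$ to the second factor of
$\Delta z$. The result $z'=\sum c_{t,xu^{-1}}\,t\delta_x$ lies in $k(Y_2)$, so
it is central. The coefficient of $s\delta_u$ is $1$ in $z'\delta_u$, and is
$\delta_{u,s\la u}$ in $\delta_uz'$. Hence $s\la u=u$.
\end{proof}

\begin{theorem}\label{bicross}
Let $H=kM\cobicross k(G)$ be the bicrossproduct of $X=GM$ over any field, and
let $Y$ be a finite group. Then $D(H)\cong D(Y)$ as Hopf algebras if and only if
the factorisation decouples over $k$ and $Y\cong X^\sharp$. In particular,
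$D(H)\cong D(X)$ if and only if it decouples and $X^\sharp\cong X$.
\end{theorem}

\begin{proof}
Suppose that the factorisation decouples. Then $H=H_1\tens H_2$, where $H_i$ is
the bicrossproduct of $G_iM_i$. In $H_1$ the action $\ra$ is trivial and
$k(G_1)=k\widehat G_1$, so $H_1=k[\widehat G_1\rtimes M_1]$. In the same way
$H_2^*\cong k[\widehat M_2\rtimes G_2]$. By Corollary~\ref{group},
$D(H)\cong D(X^\sharp)$. Since the double of a group determines the group,
$D(H)\cong D(Y)$ then holds exactly when $Y\cong X^\sharp$.

Conversely, suppose that $D(H)\cong D(Y)$. By Corollary~\ref{group},
$H\cong kY_1\tens k(Y_2)$, and so $H^*\cong kY_2\tens k(Y_1)$. Apply
Lemma~\ref{split} to both. We obtain $M=M_1\times M_2$ as stated there. We also
obtain $G=G_1\times G_2$, where $G_1$ is an abelian normal subgroup of $X$ with
$|G_1|$ characters, and $s\la u=u$ for all $s\in M$ and $u\in G_2$.

For $s\in M_1$ and $u\in G_2$ we now have $su=(s\la u)(s\ra u)=us$. The normal
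subgroups $G_1$ and $M_2$ meet trivially, so they also commute. Thus $G_1M_1$
and $G_2M_2$ are commuting subgroups. Their product is $X$ and their orders
multiply to $|X|$. So the factorisation decouples.
\end{proof}

\begin{corol}
If $X$ is directly indecomposable and neither $G$ nor $M$ is an abelian normal
subgroup, then $D(H)$ is not isomorphic to the double of any group.
\end{corol}

\begin{proof}
In a decoupling one of the two factors of $X$ would be trivial, giving $G=G_1$
or $M=M_2$.
\end{proof}

This covers every factorisation of a simple group into proper subgroups, and the
factorisations $S_n=\Z_nS_{n-1}$ for $n\ge4$.

\begin{example}
For odd $n\ge3$ let $D_n=\langle a,b\rangle$ be dihedral, with $a$ of order $n$
and $b$ of order $2$. The factorisation $\Z_{2n}\Z_{2n}$ of \cite{BGM} has
$X=D_n\times D_n$, $G=\langle(a,b)\rangle$ and $M=\langle(b,a)\rangle$. If $k$
has a primitive $n$-th root of unity, it decouples with
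\[ G_1=\langle(a,e)\rangle,\quad M_1=\langle(b,e)\rangle,\quad
G_2=\langle(e,b)\rangle,\quad M_2=\langle(e,a)\rangle,\]
and $X^\sharp\cong X$. So $D(H)\cong D(X)$, although $F$ is not a coboundary.
The root of unity is necessary. Indeed, in any decoupling
$X/G_1M_2\cong M_1\times G_2$ is abelian, so $G_1M_2$ contains
$[X,X]=\Z_n\times\Z_n$.
\end{example}

\begin{example}
Let $k=\C$ and $X=(\Z_7\times\Z_7)\rtimes\Z_3$, with a generator of $\Z_3$
acting as multiplication by $2$. Let $G$ be the first copy of $\Z_7$, and let
$M$ be generated by the second copy and $\Z_3$. This decouples with $G_1=G$ and
$M_1=M$. In $X^\sharp$ the generator acts with eigenvalues $4$ and $2$. Every
subgroup of order $7$ is normal in $X$, but this fails in $X^\sharp$. So $D(H)$
is the double of a group, and is not isomorphic to $D(X)$.
\end{example}

\section{An indecomposable Hopf algebra with a third partner}

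If Theorem~\ref{main} held for all $H$, a tensor-indecomposable $H$ would share
its double only with $H^\vee$. We show that this fails even for bicrossproducts.
Here $k=\C$. We use the theorem of \cite{Shi} that $R$ is factorisable if and
only if every module whose double braiding with all modules is the identity is a
sum of trivial modules. This property is unchanged by twisting the coproduct.

\begin{propos}\label{counter}
There are a tensor-indecomposable bicrossproduct $H$ of dimension $576$ and a
Hopf algebra $K$ such that $D(K)\cong D(H)$, but $K$ is isomorphic to neither
$H$ nor $H^\vee$.
\end{propos}

\begin{proof}
Let $V=\{e,c,d,cd\}$ be a Klein four-group. Let $P=V\rtimes S_3$, where the odd
permutations interchange $c$ and $d$. The centre of $P$ is $\langle cd\rangle$.
The group $P$ is directly indecomposable, since its Sylow 2-subgroup is dihedral
of order $8$ and its Sylow 3-subgroup is not central. Let $\lambda$ be the
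character with $\lambda(c)=\lambda(d)=-1$ which is trivial on $S_3$. Its kernel
$N$ has order $12$. Put $Y=P\times P$, and use subscripts $1,2$ for the two
factors. The characters $\lambda_1,\lambda_2$ are central grouplike elements of
$D(Y)=D(P)\tens D(P)$.

For commuting grouplike elements $a,b$ of square $1$, put
\[ \omega(a,b)=\tfrac12(1+a)\tens1+\tfrac12(1-a)\tens b.\]
On any elementary abelian 2-group of grouplikes this is multiplicative in each
variable, with $\omega(a,b)_{21}=\omega(b,a)$ and $\omega(a,b)^2=1$. Let
$J=\omega(c_2,c_1)$. Let $D$ be $D(Y)$ with the twisted coproduct
$J\Delta(\ )J^{-1}$, and let $H\subset D$ be $kY$ with this coproduct.

\medskip\noindent\emph{$H$ is a bicrossproduct.}
Write $Y=V_2\rtimes M$ with $M=P\times S_3$, and identify $kV_2$ with $k(G)$,
where $G=\widehat V$. The coproduct on $k(G)$ is unchanged. For $s\in M$ the new
coproduct is
\[ (s\tens s)\,\omega(s^{-1}c_2s,s^{-1}c_1s)\,\omega(c_2,c_1).\]
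Each of the last two factors has the form $\sum_x\delta_x\tens m_x$ with
$m_x\in M$. So the coproduct is $\sum_xs\delta_x\tens(s\ra x)$ for some elements
$s\ra x\in M$. Thus $H$ has the structure (\ref{bic}), and the bialgebra axioms
give the matched pair conditions.

\medskip\noindent\emph{$H$ is tensor-indecomposable.}
Twisting does not change Hopf ideals. So a non-trivial tensor decomposition of
$H$ gives $Y=L_1\times L_2$, the factors of $H$ being $k[Y/L_i]$ twisted by the
image of $J$. By the Krull--Remak--Schmidt theorem, $L_1,L_2$ are the images of
the two copies of $P$ under a central automorphism of $Y$. Hence
$Y/L_i\cong P$, and one of $c_1,c_2$ is central in $Y/L_i$. Conjugation
multiplies the other by a central element, and the centre has order $2$. So the
image of
\[ \Omega=J_{21}^{-1}J=\omega(c_1,c_2)\,\omega(c_2,c_1)\]
commutes with every $y\tens y$. This says that both factors of $H$ are
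cocommutative. But $H$ is not cocommutative, since the legs of $\Omega$ span the
group algebra of $\langle c_1,c_2\rangle$, which is not normal in $Y$.

\medskip\noindent\emph{Two polarisations.}
A factorisable structure of tensor rank at most $|Y|=\sqrt{\dim D}$ is a
polarisation, because the legs of $R_{21}R$ lie in $AB$. Let
$R^i=\sum_{y\in P}\delta_{y_i}\tens y_i$ be the standard structure on the $i$-th
copy of $D(P)$. Then $J_{21}R^1R^2J^{-1}$ is a factorisable structure on $D$
whose second legs lie in $H$. So $D\cong D(H)$.

Next, $R^0=R^1(R^2)^\dagger\,\omega(\lambda_1,\lambda_2)$ is a quasitriangular
structure on $D(Y)$. Recall that $D(Y)$-modules are $Y$-graded, and that the
$\lambda_i$ act trivially in degree $e$. If $w$ has degree $(x,y)$ and $u$ has
degree $e$, the double braiding of $R^0$ sends $w\tens u$ to
$w\tens(x,y^{-1})u$. Suppose that a module has trivial double braiding with all
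modules. Testing against the regular representation of $Y$, placed in degree
$e$, shows that it lies in degree $e$. Testing against modules of all degrees
then shows that $Y$ acts trivially on it. So $R^0$ is factorisable, and hence so
is the structure $R'=J_{21}R^0J^{-1}$ on $D$.

Since $P=N\cup Nc$, we have $R^1=U_1\,\omega(\lambda_1,c_1)$ and
$(R^2)^\dagger=U_2\,\omega(c_2,\lambda_2)$, where
\[ U_1=\sum_{n\in N}(\delta_n+\delta_{nc})\tens n,\qquad
U_2=\sum_{n\in N}n\tens(\delta_{n^{-1}}+\delta_{(nc)^{-1}})\]
are taken in the first and second copies of $D(P)$ respectively. Therefore
\[ R'=\omega(c_1,c_2)\;U_1\,U_2\;\omega(\lambda_1c_2,\,c_1\lambda_2).\]
This has rank at most $2\cdot12\cdot12\cdot2=|Y|$, so it is a polarisation. Let
$K$ be its space of second legs. Then $D(K)\cong D\cong D(H)$, and the first
legs form a copy of $K^\vee$.

\medskip\noindent\emph{$K$ is not $H$ or $H^\vee$.}
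The projections $p_1,p_2:D\to D(P)$ are Hopf algebra maps, since they send $J$
to $1\tens1$. Let $E\subset D(P)$ be the Hopf subalgebra spanned by the
$c^j\delta_y$, for $j=0,1$ and $y\in P$. Writing $\lambda(y)=(-1)^{|y|}$, we have
\begin{align*}
(\id\tens p_2)R'&=\sum_{j,y}\tfrac12\big(1+(-1)^jc_1\big)\lambda_1^{|y|}y_2
\tens c^j\delta_{y^{-1}},\\
(p_1\tens\id)R'&=\sum_{j,y}c^j\delta_y\tens
\tfrac12\big(1+(-1)^jc_2\big)\lambda_2^{|y|}y_1 .
\end{align*}
In each sum the tensor factors lying in $D$ are linearly independent. So $E$ is
a quotient of both $K$ and $K^\vee$.

Let $r,s\in S_3$ have orders $3$ and $2$. Then $E$ has a one-dimensional module
in degree $r$, and a two-dimensional module in degrees $s$ and $csc$. The
degrees in their two tensor products map to $rs$ and to $sr$ in $S_3$, so these
products are not isomorphic. Thus $E$ has no quasitriangular structure, and
neither has $K$ or $K^\vee$. But $H$ has the quasitriangular structure
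$J_{21}J^{-1}$. So neither $K$ nor $K^\vee$ is isomorphic to $H$.
\end{proof}

For this pair, condition (i) of Theorem~\ref{main} holds, while (iii), and hence
(ii), fails. So the hypothesis on $T(H)$ cannot be omitted from
Theorem~\ref{main}, and the twists cannot be omitted from
Theorem~\ref{exchange}.

\end{document}
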